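# The smallest integral of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integral of a group $G$ is a group whose derived subgroup is isomorphic to $G$. Araújo, Cameron, Casolo and Matucci conjectured that every integrable group of order $n$ has an integral of order at most $n^3$. We show that no polynomial bound holds, and we determine the true rate of growth. Among integrable groups of order at most $n$, the worst-case order of a smallest integral is $n^{(1/4+o(1))\log_2 n}$. The lower bound is attained by $2$-groups. For every prime $p$ we prove the corresponding sharp result for integrals within the class of $p$-groups.

## 1. Introduction

A group $G$ is *integrable* if $G\cong H'$ for some group $H$, called an *integral* of $G$. The question of which groups are integrable goes back to Burnside [3] and B. H. Neumann [6], and was studied systematically in [1, 2]. A finite integrable group has a finite integral [1, Theorem 2.2]. Write $\iota(G)$ for the least order of an integral of $G$. A finite $p$-group $G$ is *$p$-integrable* if it has an integral that is a finite $p$-group, and we write $\iota_p(G)$ for the least order of such an integral.

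A central problem of [1, 2] is to bound $\iota(G)$ in terms of $n=|G|$; see [2, Question 9.2]. The introduction of [1] conjectures that
$$\iota(G)\le n^3 .$$
The problem of finding the smallest $p$-integral is raised in [2, Section 4].

**Previous results.** It is shown in [1] that $\iota(G)\le n^{1+o(1)}$ for abelian groups and that $\iota(G)\le n^{\log_2 n}$ for integrable groups with trivial centre. In [2, Theorem 2.1] the general problem is reduced to bounding the exponent of the centre of some integral. Kalithasan and Thomas [5] recently proved the general bound
$$\iota(G)\le\bigl(|\mathrm{Aut}(G)|\,|Z(G)|^{2\mu(G)}\bigr)^{d(Z(G))+1},$$
where $\mu$ is the largest size of a minimal generating set and $d$ is the least number of generators. This gives $\iota(G)\le n^{O(\log^2 n)}$ and shows that integrability is decidable.

In the other direction, $\iota(C_2)=8$, and $\iota_p(C_{p^N})=p^{2N+1}$ for odd $p$ [2, Section 5.1]. To our knowledge, no integrable group with $\iota(G)>n^3$ was known.

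**New results.**

**Theorem A.**

1. If $G\neq1$ is a finite integrable group and $N=\log_2|G|$, then
$$\log_2\iota(G)\le \tfrac14N^2+6N+(N+5)\log_2N .$$
2. For every sufficiently large integer $N$ there is an integrable group $G$ of order $2^N$ with
$$\log_2\iota(G)\ge\tfrac14N^2-O(N^{7/4}\log^2N).$$

Consequently
$$\max\{\iota(G): G\text{ integrable},\ |G|\le n\}=n^{(1/4+o(1))\log_2n}.$$

Thus the conjecture of [1] is false, and it remains false if $3$ is replaced by any constant.

**Theorem B.** Fix a prime $p$. As $N\to\infty$,
$$\max\{\log_p\iota_p(G): G\text{ is $p$-integrable of order }p^N\}=\tfrac14N^2+O_p(N^{7/4}\log^2N).$$

In Section 6 we also deduce a criterion for integrability that involves only $G$ and at most $\log_2|G|+5$ of its automorphisms. It shows that integrability has short certificates even when all integrals are large.

**Idea of the lower bound.** A Heisenberg group on $m$ generators over $\mathbb Z/p^e$ has a cyclic derived subgroup of order $p^e$ and index $p^{em}$. It is a very wasteful integral of that cyclic group. We construct a group $G$ of order about $p^{m+e}$ whose integrals are forced to be equally wasteful, and then take $m\approx e\approx N/2$.

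Section 3 gives a group of order $p^{m+o(m)}$ with representations of total dimension $o(m)$. If these representations extend to an integral, then that integral carries a commutator form of rank $m$. Section 4 shows how to force representations to extend, at small cost, by making them characteristic sections. Section 5 lifts the commutator form from $\mathbb F_p$ to $\mathbb Z/p^e$.

**Conventions.** Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. The lower central series is $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$. The subgroup generated by the $k$-th powers in $G$ is $G^k$.

## 2. The upper bound

A perfect group is its own integral, so let $G$ be a finite group with $G\ne G'$. Define
$$R/G'=\Phi(G/G'),\qquad M=G/R .$$
Then $M$ is the direct product of its elementary abelian Sylow subgroups $M_p$. Let $\ell\geq1$ be the composition length of $M$, and let $\nu$ be the number of primes dividing $|M|$. If $|M_p|=p^r$ with $r\ge1$, then $r+2-\log_2|M_p|\le3-\log_2p$. Since $\sum_{p\le7}(3-\log_2p)<5$, we have
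$$\ell+2\nu\le\log_2|M|+5. \tag{1}$$

The first lemma is P. Hall's construction of a stem group [4]. We include the proof.

**Lemma 2.1.** If $H$ is finite and $H'=G$, then $G$ has an integral of order $|G|\,|H:GZ(H)|$.

*Proof.* Choose an epimorphism $\mathbb Z^r\to H/G$, and let $\tilde H\le H\times\mathbb Z^r$ be the fibre product over $H/G$. Then $\tilde H'=G\times0$ and $\tilde H/\tilde H'\cong\mathbb Z^r$. The preimage $\tilde Z$ of $Z(H)$ is central in $\tilde H$. As $\tilde Z/(\tilde Z\cap\tilde H')$ is free abelian, we can write $\tilde Z=(\tilde Z\cap\tilde H')\times T$. The derived subgroup of $\tilde H/T$ is isomorphic to $G$ and has index $|\tilde H:\tilde H'\tilde Z|=|H:GZ(H)|$. ∎

As in [2, Theorem 2.1], we next pass to a subgroup with few generators. To obtain the constant $1/4$ we can afford only about one generator for each composition factor of $M$.

**Lemma 2.2.** Let $\Omega$ be an $r$-dimensional space of alternating bilinear forms on a finite $\mathbb F_p$-space. There are $r+2$ vectors on whose span no nonzero member of $\Omega$ vanishes identically.

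*Proof.* Put $t=r+2$ and choose $v_1,\dots,v_t$ independently and uniformly. Fix $0\ne\omega\in\Omega$. Its radical has codimension at least $2$. Let $i$ be the least index with $v_i$ outside the radical, with $i=t$ if there is none. If $\omega$ vanishes on the span, then every $v_j$ with $j>i$ lies in the hyperplane $v_i^\perp$. So $\omega$ vanishes on the span with probability at most
$$\sum_{i=1}^tp^{-2(i-1)}p^{-(t-i)}=p^{-r}\sum_{i=1}^tp^{-i}<p^{-r}.$$
There are fewer than $p^r$ choices of $\omega$. ∎

**Lemma 2.3.** Let $H$ be finite with $H'=G$. There are primes $p_1,\dots,p_d$, not necessarily distinct, and $p_i$-elements $x_i\in H$ such that
$$\langle G,x_1,\dots,x_d\rangle'=G,\qquad d\le\ell+2\nu,\qquad p_1\cdots p_d\le|M|^3 .$$

*Proof.* Fix an $H$-chief series of $M$ through $[M,H]$. For each non-central factor, choose an element of prime power order acting non-trivially on it. This element has a non-trivial orbit on the factor, so its prime is at most the order of the factor. All these factors lie within $[M,H]$.

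Now let $p$ divide $|M:[M,H]|$. Let $W_p$ be the largest $p$-quotient of $M/[M,H]$, of order $p^r$ say. Commutation induces an alternating bilinear map from $H/GH^p$ to $W_p$ whose values span $W_p$. Composing with the linear functionals on $W_p$ gives an $r$-dimensional space of forms. By Lemma 2.2 we can choose $r+2$ elements of $p$-power order in $H$ whose commutators span $W_p$.

Since $r+2\le3r$, the elements chosen satisfy both numerical bounds. Let $L$ be generated by them and $G$. Then $L\trianglelefteq H$, so $L'\trianglelefteq H$, and $G'\le L'\le G$.

Suppose that $L'<G$, and choose $J\trianglelefteq H$ maximal subject to $L'\le J<G$. Then $G/J$ is an abelian chief factor of $H$, so $R\le J$. It is centralized by $L$. By the Jordan–Hölder theorem and our first set of choices, it is central in $H$. Hence it is a non-trivial quotient of some $W_p$, and $L'\le J$ contradicts our second set of choices. ∎

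**Proposition 2.4.** If $G$ is integrable, then
$$\iota(G)\le|G|\,|M|^4\,(\ell|R|)^{\ell+2\nu}.$$
If $G$ is $p$-integrable, the same bound holds for $\iota_p(G)$.

*Proof.* Take a finite integral $H$, which in the second case is a $p$-group. We may assume that $H=\langle G,x_1,\dots,x_d\rangle$ as in Lemma 2.3.

Let $H_1\ge GZ(H)$ be the intersection of the centralizers of the factors of an $H$-chief series of $M$. On each factor, $H$ induces an irreducible abelian group, which by Schur's lemma has smaller order than the factor. Hence $|H:H_1|\le|M|$. A subgroup of a finite abelian $p$-group needs no more generators than the group itself. So $H_1=\langle G,y_1,\dots,y_d\rangle$, where $y_i$ is a $p_i$-element.

We claim that a $p$-element $y\in H_1$ has order at most $p\ell|R|$ modulo $Z(H)$. Write $M$ additively. The element $y$ acts trivially on $M_q$ for $q\ne p$, and $(y-1)^\ell=0$ on $M_p$. Let $h\in H$, and let $c\in M$ be the image of $[h,y]$. The image of $[h,y^k]$ is
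$$c(1+y+\dots+y^{k-1}).$$
Taking $k$ to be the order of $y$ shows that $c\in M_p$.

Now let $k$ be the least power of $p$ exceeding $\ell$, so that $k\le p\ell$. On $M_p$ we have $1+y+\dots+y^{k-1}=(y-1)^{k-1}=0$. Thus conjugation by $y^k$ preserves every coset $hR$. Its cycles on $H$ therefore have $p$-power length at most $|R|$, so it has order at most $|R|$ as a permutation of $H$. This proves the claim.

It follows that
$$|H:GZ(H)|\le|M|\prod_{i=1}^d(p_i\ell|R|)\le|M|^4(\ell|R|)^{\ell+2\nu}.$$
Apply Lemma 2.1. If $H$ is a $p$-group, the resulting integral has $p$-power order. ∎

*Proof of the upper bounds in Theorems A and B.* Put $m=\log_2|M|$. By (1) and Proposition 2.4,
$$\log_2\iota(G)\le N+4m+(m+5)(N-m+\log_2N).$$
Since $m(N-m)\le N^2/4$, Theorem A(1) follows.

If $|G|=p^N$, then $|M|=p^\ell$ and $\nu=1$. So for $p$-integrable $G$,
$$\log_p\iota_p(G)\le N+4\ell+(\ell+2)(N-\ell+\log_pN)\le\tfrac14N^2+5N+(N+2)\log_pN.\qquad∎$$

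## 3. Forcing a commutator form of large rank

In Sections 3–5, fix a prime $p$ and put $F=\mathbb F_p$. Call a finite group *admissible* if it has no non-trivial homomorphism to $F^\times$. Every finite $p$-group is admissible. **When $p=2$, every finite group is admissible.**

For block upper unitriangular matrices $g,h$ we shall use the formula
$$[g,h]_{i,i+2}=g_{i,i+1}h_{i+1,i+2}-h_{i,i+1}g_{i+1,i+2}. \tag{2}$$

### The groups $Q$ and $P$

Fix integers $a\ge1$ and $b\ge4a^2+1$. Let $Q$ be the group of all matrices over $F$ of the form
$$g=\begin{pmatrix}I&\xi I&*&*&*\\&I&*&*&*\\&&I&*&*\\&&&I&\xi I\\&&&&I\end{pmatrix},\qquad \xi=\xi(g)\in F,$$
with diagonal blocks of sizes $a,a,b,a,a$. Let $P$ be the subgroup in which all four blocks $g_{i,i+1}$ vanish.

We have $Q'=P$. Indeed, $Q/P$ is abelian. Let $\tau_{ij}(X)$ be the identity matrix with $X$ added in block $(i,j)$, and put $x_0=\tau_{12}(I)\tau_{45}(I)$. Then
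$$[x_0,\tau_{23}(X)]=\tau_{13}(X),\qquad[\tau_{34}(Y),x_0]=\tau_{35}(Y),$$
and $[\tau_{i3}(X),\tau_{3j}(Y)]=\tau_{ij}(XY)$ for $i\in\{1,2\}$ and $j\in\{4,5\}$. These elements generate $P$.

Any product of three matrices of the form $u-1$, with $u\in P$, is zero. So $P$ has class at most $2$ and exponent dividing $p^2$. Put
$$W=F^{a\times b}\oplus F^{b\times a},\qquad m=\dim W=2ab .$$
Then $|P|=p^{m+4a^2}$. Define forms on $W$ by
$$\beta\bigl((X,Y),(X',Y')\bigr)=\operatorname{tr}(XY'),\qquad\omega(v,v')=\beta(v,v')-\beta(v',v).$$
The form $\omega$ is alternating and non-degenerate. Finally, define the homomorphism
$$\chi:P\to F,\qquad\chi(u)=\operatorname{tr}u_{24}.$$

### A family of representations

Define maps $y,w:Q\to W$ by
$$y(g)=(g_{23},\,g_{34}),\qquad w(g)=(g_{13},\ \xi(g)g_{34}-g_{35}).$$
The maps $\xi$ and $y$ are homomorphisms, and matrix multiplication gives
$$w(gh)=w(g)+w(h)+\xi(g)y(h). \tag{3}$$
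On $P$, the map $w$ is the epimorphism $u\mapsto(u_{13},-u_{35})$.

Let $S$ be the following set of coordinate functionals on $W=\{(X,Y)\}$:
$$S=\{X_{ij},\,Y_{ji}\ :\ i=1\text{ or }j\le4a^2+1\}.$$
Thus $|S|=O(a^3+b)$. Label the elements of $S$ by distinct binary strings of length $\lceil\log_2|S|\rceil$. Let $\mathcal S$ consist of $S$ and the non-empty subsets obtained by prescribing one digit. Then $|\mathcal S|=O(\log|S|)$, and every one-element subset of $S$ is an intersection of members of $\mathcal S$.

For $T\in\mathcal S$, let $\lambda_T:W\to F^T$ be the coordinate projection, with values written as rows. By (3),
$$\rho_T(g)=\begin{pmatrix}1&\xi(g)&\lambda_Tw(g)\\0&1&\lambda_Ty(g)\\0&0&I_{|T|}\end{pmatrix}$$
defines a representation of $Q$. Let $\mathcal R$ consist of the natural representation of $Q$, of dimension $4a+b$, and the representations $\rho_T$ for $T\in\mathcal S$.

**Proposition 3.1.** Let $H$ be an admissible finite group and $\pi:H'\to P$ an epimorphism. Suppose that $\rho\circ\pi$ extends to a representation of $H$ over $F$ for every $\rho\in\mathcal R$. Then there is an epimorphism $\phi:H\to W$ such that
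$$\chi\pi([g,h])=\omega(\phi(g),\phi(h))\qquad\text{for all }g,h\in H .$$

*Proof.* Fix the extensions. For $g\in H$, write $g_{ij}$ for the blocks of its matrix in the extension of the natural representation. For $u\in H'$, abbreviate $w(\pi(u))$ to $w(u)$. Let $\varepsilon_j$ denote a standard basis column vector of the appropriate size.

**Step 1. The matrices $(g_{ij})$ are block upper triangular, with $g_{11}$, $g_{33}$ and $g_{55}$ identity matrices.**

Decompose the row space as $R_1\oplus\dots\oplus R_5$ according to the blocks, and let $\mathcal P=\{u-1:u\in P\}$. The images of $\mathcal P$ and $\mathcal P^2$ span $R_3\oplus R_4\oplus R_5$ and $R_5$ respectively. Their common kernels are $R_4\oplus R_5$ and $R_2\oplus\dots\oplus R_5$ respectively. The image of $H$ normalizes $P$, so it preserves these four subspaces and is block upper triangular.

It follows that $w:H'\to W$ is $H$-equivariant, where $g$ acts on $W$ by
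$$(X,Y)\mapsto(g_{11}^{-1}Xg_{33},\ g_{33}^{-1}Yg_{55}).$$
For $T\in\mathcal S$, the kernel of $\rho_T\circ\pi$ is $w^{-1}(\ker\lambda_T)$. It is normal in $H$ because the representation extends. Hence the span of $T$ in $W^*$ is $H$-invariant. Taking intersections shows that each element of $S$ spans an invariant line. By admissibility, each element of $S$ is fixed.

The functional $X_{ij}$ is fixed by $g$ exactly when $\varepsilon_i^{\mathsf T}g_{11}=c\,\varepsilon_i^{\mathsf T}$ and $g_{33}\varepsilon_j=c\,\varepsilon_j$ for some $c\in F^\times$. The set $S$ contains the whole first row and first column of $X$. So $g_{11}=cI$ and $g_{33}=cI$ for a single scalar $c$. The same argument with $Y$ gives $g_{55}=cI$. The map $g\mapsto c$ is a homomorphism to $F^\times$, so $c=1$. In particular, $H$ acts trivially on $W$.

**Step 2. There are homomorphisms $\theta:H\to F$ and $\eta:H\to F^S$, with $\theta\ne0$ and $\eta(\ker\theta)=F^S$, such that**
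$$\lambda_Sw([g,h])=\theta(g)\eta(h)-\theta(h)\eta(g). \tag{4}$$

Consider the extension of $\rho_S\circ\pi$. The argument with images and kernels shows that it is block upper triangular, with blocks of sizes $1,1,|S|$. The first two diagonal blocks are trivial by admissibility. The third is then trivial because $\lambda_Sw:H'\to F^S$ is surjective and $H$-invariant.

Let $\theta$ and $\eta$ be the $(1,2)$ and $(2,3)$ blocks. They are homomorphisms, and (4) follows from (2). The left sides of (4) span $F^S$, so $\theta\ne0$. The right side equals $\eta(h^{\theta(g)}g^{-\theta(h)})$, with the exponents lifted to integers, and this lies in $\eta(\ker\theta)$. Hence $\eta(\ker\theta)=F^S$.

Put $H_1=\ker\theta$, and fix $x\in H$ with $\theta(x)=1$.

**Step 3. We have $g_{22}=g_{44}=I$ for all $g\in H$, and $g_{12}=g_{45}=0$ for all $g\in H_1$.**

Let
$$H_2=\{h\in H_1: h_{22}=h_{44}=I,\ h_{12}=h_{45}=0\}.$$
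This is the kernel of the homomorphism taking $h\in H_1$ to its upper left and lower right $2a\times2a$ corners. So $|H_1:H_2|\le p^{4a^2}$, and $\eta(H_2)$ has codimension at most $4a^2$ in $F^S$.

For $g\in H$ and $h\in H_2$, compare blocks in the identity $gh=hg[g,h]$, recalling that the matrix of $[g,h]$ lies in $P$. The blocks $(2,3)$ and $(3,4)$ give
$$g_{22}h_{23}=h_{23},\qquad h_{34}g_{44}=h_{34}. \tag{5}$$
The blocks $(1,3)$ and $(3,5)$ give
$$w([g,h])=(g_{12}h_{23},\ h_{34}g_{45}). \tag{6}$$

The sets $S_j=\{X_{ij},Y_{ji}:1\le i\le a\}$, for $1\le j\le4a^2+1$, are disjoint subsets of $S$. For at least one such $j$, the projection of $\eta(H_2)$ to $F^{S_j}$ is surjective. Otherwise $\eta(H_2)$ would be annihilated by $4a^2+1$ nonzero functionals with disjoint supports, contradicting the bound on its codimension. Fix such a $j$.

By (4), $\eta(h)=\lambda_Sw([x,h])$ for $h\in H_2$. So by (6) the map
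$$h\mapsto(x_{12}h_{23}\varepsilon_j,\ \varepsilon_j^{\mathsf T}h_{34}x_{45})$$
takes $H_2$ onto $F^{a\times1}\oplus F^{1\times a}$. Therefore $x_{12}$ and $x_{45}$ are invertible, and the map
$$h\mapsto(h_{23}\varepsilon_j,\ \varepsilon_j^{\mathsf T}h_{34}) \tag{7}$$
also takes $H_2$ onto this space. Now (5) gives $g_{22}=g_{44}=I$ for every $g\in H$.

If $g\in H_1$ and $h\in H_2$, then $\lambda_Sw([g,h])=0$ by (4). Equation (6) and the surjectivity of (7) give $g_{12}=g_{45}=0$.

**Step 4. Conclusion.**

All the matrices $(g_{ij})$ are now known to be block unitriangular. Thus $\phi(g)=(g_{23},g_{34})$ defines a homomorphism $H\to W$. Formula (2) for the block $(2,4)$ gives $\chi\pi([g,h])=\omega(\phi(g),\phi(h))$.

The maps $g\mapsto g_{12}$ and $g\mapsto g_{45}$ are homomorphisms vanishing on $H_1$. Hence $g_{12}=\theta(g)x_{12}$ and $g_{45}=\theta(g)x_{45}$. By (2),
$$w([g,h])=\Theta\bigl(\theta(g)\phi(h)-\theta(h)\phi(g)\bigr),\qquad\text{where }\Theta(X,Y)=(x_{12}X,\,Yx_{45}).$$
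The left sides span $W$. So $\Theta(\phi(H))=W$, and $\phi$ is surjective. ∎

## 4. Making modules characteristic

Suppose that $A_2\le A_1$ are characteristic subgroups of $G$ and that $A_1/A_2$ is an elementary abelian $p$-group. Then the representation of $G$ on $A_1/A_2$ extends, by conjugation, to every integral of $G$. The next proposition realizes prescribed modules as such *characteristic sections*, while preserving $p$-integrability.

**Proposition 4.1.** Let $E$ be a finite $p$-group such that $E'$ has class at most $2$. Let $V_1,\dots,V_s$ be nonzero finite $FE$-modules with $[V_j,E',E',E']=0$, and put $V=\bigoplus_jV_j$. There are a finite $p$-integrable $p$-group $G$ and an epimorphism $G\to E'$ with the following properties.

1. Each $V_j$, regarded as a $G$-module through this epimorphism, is isomorphic to a characteristic section of $G$.
2. The kernel has order $p^\delta$, where $\delta=O_p(s\dim V)$. The number $\delta$ depends only on $p$, the sequence $(\dim V_j)_j$, and $\dim[V,E]$.

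*Proof.* **Construction.** Put $\hat E=V\rtimes E$. It acts on $\hat V_j=F\oplus V_j$ as follows. The group $E$ acts on the second summand, and $v=(v_1,\dots,v_s)\in V$ sends $(c,v')$ to $(c,v'+cv_j)$. Then $[\hat V_j,\hat E]=V_j$. The group $\hat E'=[V,E]\rtimes E'$ has class at most $3$. Every $u\in\hat E'$ satisfies $(u-1)^4=0$ on $\hat V_j$, so $u^{p^2}$ acts trivially on $\hat V_j$.

Put
$$q=p^3,\qquad k_j=pj+1,\qquad n_j=qk_j+1,\qquad\Lambda_j=F[t]/(t^{n_j}).$$
Let $\langle\kappa\rangle$ be a cyclic group whose order is the least power of $p$ that is at least $n_s$. Let $K=\langle\kappa\rangle\rtimes\langle\alpha\rangle$, where $\alpha$ is the automorphism $\kappa\mapsto\kappa^{1+p}$. This is a $p$-group with $K'=\langle\kappa^p\rangle$.

Setting $t=\kappa-1$ identifies $\Lambda_j$ with the quotient of the group algebra $F\langle\kappa\rangle$ by a power of its augmentation ideal. So $K$ acts on $\Lambda_j$, with $\kappa$ acting by multiplication and $\alpha$ by the induced ring automorphism. We have $[\Lambda_j,K]=t\Lambda_j$.

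Define
$$\mathcal V=\bigoplus_{j=1}^s\hat V_j\otimes\Lambda_j,\qquad\Gamma=\mathcal V\rtimes(\hat E\times K),\qquad G=\Gamma' .$$
Then $\Gamma$ is a $p$-group and $G=U\rtimes D$, where
$$D=\hat E'\times\langle\kappa^p\rangle,\qquad U=[\mathcal V,\hat E\times K]=\bigoplus_j\bigl(V_j\otimes\Lambda_j+\hat V_j\otimes t\Lambda_j\bigr).$$
The projection $\Gamma\to E$ maps $G$ onto $E'$ with kernel of order $|U|\,|[V,E]|\,|K'|$. Since $\dim U=\sum_j\bigl(n_j(\dim V_j+1)-1\bigr)$ and $n_j=O_p(s)$, assertion 2 follows.

**The centralizer of $\gamma_4(G)$.** Since $D$ has class at most $3$ and $\kappa^p$ acts as $1+t^p$, we have
$$\mathcal Vt^{3p+1}\le Ut^{3p}\le\gamma_4(G)\le U .$$
We claim that an element $(u,\kappa^i)\in D$ acting trivially on $\mathcal Vt^{3p+1}$ acts trivially on $\mathcal V$.

Its action on $\mathcal Vt^{3p+1}/\mathcal Vt^{3p+2}\cong\bigoplus_j\hat V_j$ shows that $u$ acts trivially on every $\hat V_j$. Take $i>0$, and let $p^l$ be the largest power of $p$ dividing $i$. Then $\kappa^i-1$ is a unit multiple of $t^{p^l}$. Looking at the summand $j=s$ gives
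$$p^l\ge n_s-3p-1=qk_s-3p>q(k_s-1)\ge q .$$
So $p^l$ is a multiple of $q$, and therefore $p^l\ge qk_s$. Equality is impossible because $k_s$ is not a power of $p$. Thus $p^l\ge n_s$, and $\kappa^i$ acts trivially on $\mathcal V$. This proves the claim.

With $D_0=C_D(\mathcal V)$, it follows that
$$C:=C_G(\gamma_4(G))=U\times D_0 .$$

**The characteristic sections.** The subgroups
$$A=Z(C)=U\times Z(D_0),\qquad\Sigma=C\,G^{p^2}=C\langle\kappa^q\rangle$$
are characteristic in $G$. For the last equality we used that $u^{p^2}\in D_0$ for all $u\in\hat E'$. The group $\Sigma$ acts on $A$ through $\langle\kappa^q\rangle$. The element $\kappa^q$ centralizes $D_0$ and acts on $U$ as $1+t^q$. So for each $i\ge1$ the subgroup
$$A_i=[A,\underbrace{\Sigma,\dots,\Sigma}_{i}]\cap C_A(\Sigma)=\{v\in Ut^{qi}:vt^q=0\}$$
is characteristic in $G$. It is the direct sum of its components in the summands $\hat V_j\otimes\Lambda_j$, and the $j$-th component is
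$$\begin{cases}\hat V_j\otimes t^{n_j-q}\Lambda_j&\text{if }i<k_j,\\ V_j\otimes t^{n_j-1}\Lambda_j&\text{if }i=k_j,\\ 0&\text{if }i>k_j.\end{cases}$$
Distinct numbers $k_j$ differ by at least $2$. Hence $A_{k_j}$ and $A_{k_j+1}$ differ only in the $j$-th component, and
$$A_{k_j}/A_{k_j+1}\cong V_j\otimes t^{n_j-1}\Lambda_j\cong V_j$$
as $G$-modules. ∎

## 5. The lower bound

Keep the notation of Section 3. For $e\ge1$, let $W_e=(\mathbb Z/p^e)^{a\times b}\oplus(\mathbb Z/p^e)^{b\times a}$, and define $\beta$ on $W_e$ by the same trace formula. Let $\mathcal H_e$ be the Heisenberg group on the set $W_e\times\mathbb Z/p^e$, with product
$$(v,z)(v',z')=(v+v',\ z+z'+\beta(v,v')).$$
There are epimorphisms $\mathcal H_e\to\mathcal H_1$, given by reduction modulo $p$, and $Q\to\mathcal H_1$, given by $g\mapsto(y(g),\operatorname{tr}g_{24})$. Let $E\le Q\times\mathcal H_e$ be their fibre product. It is a $p$-group that maps onto $Q$. Identifying $\mathcal H_e'$ with $\mathbb Z/p^e$, we have
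$$E'=\{(u,z)\in P\times\mathbb Z/p^e:\ \chi(u)\equiv z\pmod p\}. \tag{8}$$

To see this, note that $E'$ lies in the right side and maps onto $P$. Let $X$ be the $a\times b$ matrix unit with entry $1$ in position $(1,1)$. Lift $\tau_{23}(X)$ and $\tau_{34}(X^{\mathsf T})$ to $E$ using the same matrix units over $\mathbb Z/p^e$. The commutator of these lifts is $(\tau_{24}(XX^{\mathsf T}),1)$. Its $p$-th power $(I,p)$ generates the kernel of the projection from the right side of (8) to $P$. This proves (8).

Apply Proposition 4.1 to $E$ and the modules given by $\mathcal R$. Its hypotheses hold by (8) and the properties of $P$. We obtain a $p$-integrable group $G=G(a,b,e)$ with
$$\log_p|G|=m+4a^2+e-1+\delta . \tag{9}$$
Since $E$ acts on the modules through $Q$, the number $\delta$ is independent of $e$. There are $O(\log(a^3+b))$ modules, each of dimension $O(a^3+b)$. Hence
$$\delta=O_p\bigl((a^3+b)\log^2(a^3+b)\bigr). \tag{10}$$

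**Theorem 5.1.** Suppose that $e>\delta+2$. Every admissible finite integral $H$ of $G=G(a,b,e)$ satisfies
$$|H:H'|\ge p^{(m-4)(e-\delta-2)}.$$

*Proof.* Identify $H'$ with $G$. Composing $G\to E'$ with the two projections in (8) gives epimorphisms
$$\pi:G\to P,\qquad\zeta:G\to\mathbb Z/p^e,\qquad\text{with }\zeta\equiv\chi\pi\pmod p .$$
Each representation $\rho\circ\pi$, for $\rho\in\mathcal R$, is afforded by a characteristic section of $G$, so it extends to $H$. By Proposition 3.1 there is an epimorphism $\phi:H\to W$ such that
$$\zeta([g,h])\equiv\omega(\phi(g),\phi(h))\pmod p\qquad(g,h\in H). \tag{11}$$

The kernel of $\zeta$ has a normal subgroup of order $p^\delta$ whose quotient embeds in $P$. So its exponent divides $p^{\delta+2}$. Let $G_1$ be the subgroup generated by all elements of $G$ of order dividing $p^{\delta+2}$. Then $G_1$ is characteristic, it contains $\ker\zeta$, and $|\zeta(G_1)|\le p^{\delta+2}$. Thus $\zeta$ induces an isomorphism
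$$G/G_1\cong\mathbb Z/p^k\qquad\text{for some }k\ge e-\delta-2\ge1 .$$

Let $L=C_H(G/G_1)$. The group $H/L$ embeds in $(\mathbb Z/p^k)^\times$, so it can be generated by two elements. Hence $\phi(L)$ has codimension at most $2$ in $W$, and the restriction of $\omega$ to $\phi(L)$ has rank $r\ge m-4$. Choose $h_1,\dots,h_r\in L$ such that the matrix $\bigl(\omega(\phi(h_i),\phi(h_j))\bigr)$ is invertible over $F$.

The derived subgroup of $L/G_1$ lies in its central subgroup $G/G_1$. So the map
$$L\to(\mathbb Z/p^k)^r,\qquad h\mapsto\bigl(\zeta([h,h_1]),\dots,\zeta([h,h_r])\bigr)\bmod p^k$$
is a homomorphism, and its kernel contains $G$. By (11), the images of $h_1,\dots,h_r$ are the rows of a matrix that is invertible modulo $p$, and hence modulo $p^k$. So the homomorphism is surjective, and $|H:G|\ge p^{kr}$. ∎

The case $p=2$, $a=1$, $b=5$ already disproves the conjecture of [1]. Here $m=10$ and $\delta$ is a constant. So (9) and Theorem 5.1 give $\iota(G)\ge c\,|G|^7$ for all large $e$, with $c>0$ independent of $e$.

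*Proof of the lower bounds in Theorems A and B.* Given a large integer $N$, take
$$a=\lfloor N^{1/4}\rfloor,\qquad b=\lfloor N/(4a)\rfloor .$$
Then $b\ge4a^2+1$ and $m=2ab=N/2-O(N^{1/4})$. By (10), $\delta=O_p(N^{3/4}\log^2N)$. Put
$$e=N-m-4a^2+1-\delta .$$
By (9), $G(a,b,e)$ is a $p$-integrable group of order exactly $p^N$. Moreover $e-\delta-2\ge N/2-O_p(N^{3/4}\log^2N)$. By Theorem 5.1, every admissible finite integral $H$ satisfies
$$\log_p|H|\ge\tfrac14N^2-O_p(N^{7/4}\log^2N).$$

All finite $p$-groups are admissible, which completes the proof of Theorem B. For $p=2$ all finite groups are admissible, which proves Theorem A(2). Taking $N=\lfloor\log_2n\rfloor$ and using Theorem A(1) gives the last assertion of Theorem A. ∎

## 6. A criterion for integrability

The motivation in [1, 2] for bounding $\iota(G)$ was to test integrability by searching through all possible integrals. Theorem A shows how large such a search must be. However, Lemma 2.3 and the classical theory of cyclic extensions give a test that never constructs an integral.

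**Corollary 6.1.** A finite group $G$ is integrable if and only if, for some $0\le d\le\log_2|G|+5$, there are $\alpha_1,\dots,\alpha_d\in\mathrm{Aut}(G)$ and elements $c_{ij}\in G$ $(1\le i<j\le d)$ such that:

1. $[\alpha_i,\alpha_j]$ is conjugation by $c_{ij}$;
2. $c_{ij}\,c_{ik}^{\alpha_j}\,c_{jk}=c_{jk}^{\alpha_i}\,c_{ik}\,c_{ij}^{\alpha_k}$ whenever $i<j<k$;
3. $G$ is generated by $G'$, the elements $c_{ij}$, and the elements $g^{-1}g^{\alpha_i}$ for $g\in G$ and $1\le i\le d$.

In particular, integrability of a group of order $n$, given by its multiplication table, is in NP and can be decided in time $n^{O(\log^2n)}$.

*Proof.* For perfect $G$, take $d=0$. Otherwise, if $G$ is integrable, Lemma 2.3 and (1) give an integral $H=\langle G,x_1,\dots,x_d\rangle$ with $d\le\log_2|G|+5$. Let $\alpha_i$ be conjugation by $x_i$, and put $c_{ij}=[x_i,x_j]$. Condition 1 is immediate. Conjugating $x_ix_j=x_jx_ic_{ij}$ by $x_k$ gives
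$$x_ic_{ik}\,x_jc_{jk}=x_jc_{jk}\,x_ic_{ik}\,c_{ij}^{\alpha_k},$$
which is equivalent to condition 2. The subgroup generated in condition 3 is normal in $H$ with abelian quotient, so it equals $G$.

Conversely, suppose such data are given. Let $H_k$ be obtained from $G$ by adjoining generators $x_1,\dots,x_k$ and the relations
$$g^{x_i}=g^{\alpha_i}\quad(g\in G,\ i\le k),\qquad x_i^{x_j}=x_ic_{ij}\quad(i<j\le k).$$
We show by induction that $G$ embeds in $H_k$ as a normal subgroup with quotient $\mathbb Z^k$. By conditions 1 and 2, the assignment $g\mapsto g^{\alpha_k}$, $x_i\mapsto x_ic_{ik}$ respects the relations of $H_{k-1}$. It is bijective on $G$ and induces the identity on $H_{k-1}/G$, so it is an automorphism. Then $H_k$ is the corresponding semidirect product $H_{k-1}\rtimes\mathbb Z$, which completes the induction. Finally $H_d'\le G$, and condition 3 gives equality.

An automorphism is determined by the images of a fixed generating set of size at most $\log_2n$. So the data are specified by $O(\log^2n)$ elements of $G$, and the conditions can be checked in polynomial time. ∎
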